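\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{cor}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\DeclareMathOperator{\hor}{hor}
\DeclareMathOperator{\ver}{ver}

\title{\bf On the separatrix graph of a meromorphic vector field or quadratic differential on a Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study meromorphic vector fields, and more generally meromorphic quadratic differentials, on compact Riemann surfaces of any genus, with no assumption on their singularities or on recurrence. We characterize the embedded graphs that are separatrix graphs, together with all possible lengths of their saddle connections. In the case of finite area and simple critical points, every such graph occurs on every Riemann surface of the right genus, with prescribed poles. We also realize infinite planar graphs by vector fields meromorphic on the whole complex plane.
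\end{abstract}

\section{Introduction}\label{sec:intro}

The real flows of complex differential equations appear in holomorphic dynamics, in asymptotic analysis and in the theory of flat surfaces. In this work we consider a meromorphic vector field $\xi=R(z)\,(d/dz)$ on a Riemann surface $X$, that is, the equation given in local coordinates by
\begin{equation}\label{eq:main}
\frac{dz}{dt}=R(z),\qquad t\in\R .
\end{equation}
Its orbits are the horizontal trajectories of the quadratic differential $dz^2/R^2$. We also consider arbitrary meromorphic quadratic differentials $\varphi$, whose trajectories need not be orientable. The trajectories that end at saddles form the {\it separatrix graph}, also known as the critical graph or Stokes graph. Our goal is to decide which graphs arise in this way.

Several cases are understood on the Riemann sphere. Newton flows were treated by Shub, Tischler and Williams \cite{STW}, and polynomial flows by Branner and Dias \cite{BD}. Dias and Garijo \cite[Theorem A]{DG} then characterized the separatrix graphs of all rational vector fields.

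Beyond that case two new phenomena occur. First, a separatrix can be dense in an open set; for quadratic differentials this happens already on the sphere. We keep only a short initial arc of such a separatrix, called a {\it stub}, so that the separatrix graph remains finite. Second, a graph can fail to be realizable although each of its faces is.

We call a graph {\it admissible} if each face is of one of five explicit topological types and one global combinatorial condition holds (see \S\ref{sec:admissible}). For directed graphs the global condition says that no union of annular and dense faces with nonempty boundary lies on the same side of all its boundary edges. Our main results are the following.

\begin{thmA}
A directed graph in a closed oriented surface is homeomorphic to the separatrix graph of a meromorphic vector field on a compact Riemann surface if and only if it is admissible in the sense of Definition \ref{def:directed}.
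\end{thmA}

\begin{thmB}
A graph in a closed oriented surface is homeomorphic to the separatrix graph of a meromorphic quadratic differential on a compact Riemann surface if and only if it is admissible in the sense of Definition \ref{def:undirected}.
\end{thmB}

In both cases we determine all the possible lengths of the saddle connections (Proposition \ref{pro:metric}). On the sphere the global condition is automatic. Thus Theorem A contains the theorem of Dias and Garijo, and Theorem B describes the graphs of all rational quadratic differentials face by face (Corollary \ref{cor:sphere}).

In Theorems A and B the complex structure is part of what is constructed. It cannot always be prescribed (Remark \ref{rem:sharp}), but it can in the next two situations.

\begin{thmC}
Let $\Gamma$ be an admissible graph in a surface of genus $g$, without black vertices or center faces, whose vertices have valence $1$ or $3$. Let $u_1,\dots,u_n$, $n\ge0$, be those of valence $1$. For every compact Riemann surface $X$ of genus $g$ and all distinct $z_1,\dots,z_n\in X$, there is a quadratic differential on $X$ whose separatrix graph is homeomorphic to $\Gamma$, with $z_i$ corresponding to $u_i$.
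\end{thmC}

In other words, for differentials with only simple zeros and simple poles, the list of possible graphs depends neither on the complex structure nor on the position of the poles.

\begin{thmD}
Let $\Gamma$ be an infinite, locally finite directed graph in the plane, without stubs, whose faces are bounded and satisfy conditions (a) and (b) of Definition \ref{def:directed}. Then $\Gamma$ is homeomorphic to the separatrix graph of \eqref{eq:main} for a function $R$ meromorphic on all of $\C$.
\end{thmD}

We now describe the closest earlier work. Graphs whose faces are all filled by closed trajectories were realized by Kontsevich and Zorich \cite{KZ} for holomorphic $1$-forms; for Jenkins--Strebel differentials see Solynin \cite[Theorem 7]{So}. Other results start from a flow or a foliation instead of a graph. Muci\~no-Raymundo \cite{Mu} studied, in every genus, when a smooth vector field becomes meromorphic for some complex structure. The global condition in Theorem A is the analogue for graphs of Calabi's condition on closed $1$-forms (\cite{Ca}, \cite[\S2.3]{Zo}). Minsky and Weiss \cite{MW} and Calderon and Farre \cite{CF} parametrized the holomorphic differentials with a given horizontal foliation. The principle behind our Lemma \ref{lem:dense}, that only orientable components constrain the lengths, is present in \cite{CF}; we give a short direct proof.

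In Theorems A and B only the graph is given, and dense zones and poles of all orders are allowed together. The exceptional dense faces come from a theorem of Masur and Smillie \cite{MS}. When $n=0$ and all faces are annular, Theorem C is essentially contained in the equidistribution theorem of Arana-Herrera and Calderon \cite{AC}; our proof is different. Vector fields with an essential singularity and finitely many poles are studied in \cite{AM}, whereas those of Theorem D have infinitely many poles.

In \S\ref{sec:preli} we recall the structure of trajectories. In \S\ref{sec:admissible} we define admissible graphs and prove that separatrix graphs are admissible. The converse is proved in \S\ref{sec:realization}, and Theorems C and D in \S\ref{sec:prescribed}. The Appendix solves the linear equations for the lengths.

\section{Preliminaries}\label{sec:preli}

All surfaces are connected and oriented. Let $\varphi\not\equiv0$ be a meromorphic quadratic differential on a compact Riemann surface $X$. Away from its zeros and poles, the {\it rectifying coordinates} $\zeta=\int\sqrt\varphi$ satisfy $\varphi=d\zeta^2$ and are unique up to $\zeta\mapsto\pm\zeta+c$. A surface with such charts is called {\it flat}, and its maximal horizontal curves are the {\it trajectories}. For $\varphi=dz^2/R^2$ we choose the signs so that $\xi=d/d\zeta$. A vector field is therefore a quadratic differential with a coherent orientation of its trajectories, and flat length along them is time.

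A zero of order $d\geq1$ of $\varphi$, or a simple pole ($d=-1$), is a {\it finite critical point}. It has cone angle $(d+2)\pi$, and $d+2$ horizontal rays start from it. Conversely, a cone point of angle $v\pi$ has order $v-2$ in the chart $\zeta^{2/v}$. The other poles are the {\it infinite critical points}. A {\it center} is a double pole surrounded by closed trajectories. For a vector field, the finite critical points are its poles and the infinite ones are its zeros. We assume that there is a finite critical point, since otherwise the separatrix graph is empty.

A {\it separatrix} is a trajectory with an end at a finite critical point. In the other direction it ends at a finite critical point (it is a {\it connection}), or tends to an infinite critical point, or is recurrent. Let $\Gamma^0_\varphi$ be the union of the finite critical points and the closures of the non-recurrent separatrices. The components of $X\setminus\Gamma_\varphi^0$ are the {\it zones}. The following description is classical (\cite[Theorem 3.5]{Je}, \cite[\S\S9--11]{St}; see also \cite[\S3]{BS}).

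\begin{pro}\label{pro:zones}
There are finitely many zones, and each is of one of five types.
\begin{itemize}
\item A \emph{center zone} is a half-infinite cylinder of closed trajectories, together with a center.
\item An \emph{annular zone} is a finite cylinder of closed trajectories.
\item An \emph{elliptic zone} is a horizontal half-plane.
\item A \emph{parallel zone} is a horizontal strip.
\item A \emph{dense zone} has no infinite critical point in its closure, and every half-trajectory in it either ends at a finite critical point or is dense in it.
\end{itemize}
Every infinite critical point other than a center belongs to $\Gamma^0_\varphi$. A pole of order $k\ge2$ is adjacent to exactly $k-2$ elliptic zones.
\end{pro}

The {\it separatrix graph} $\Gamma_\varphi$ consists of $\Gamma^0_\varphi$ and a short initial arc, or {\it stub}, of each recurrent separatrix. As in \cite{DG}, finite critical points are colored white and the other vertices black. For a vector field, edges and stubs are directed by the flow. The closure of the union of all separatrices is recovered by adding to $\Gamma_\varphi$ the zones that contain stubs.

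We will use the following theorem of Masur and Smillie \cite{MS}, which we state in terms of cone angles.

\begin{pro}\label{pro:MS}
Let $h\geq 0$, let $s_1,\dots,s_b$ be positive integers, and let $\sigma$ be the multiset of those $s_j$ that differ from $2$. Consider closed flat surfaces of genus $h$ having $b$ marked points with angles $s_j\pi$ and no other cone points. They exist only if $\sum_j(s_j-2)=4h-4$. When this holds:
\begin{enumerate}[label=(\alph*)]
\item there is one with orientable trajectories if and only if every $s_j$ is even;
\item there is one with non-orientable trajectories if and only if $\sigma$ is none of $\emptyset$, $\{6\}$, $\{1,3\}$, $\{3,5\}$.
\end{enumerate}
\end{pro}

\section{Definition of an admissible graph}\label{sec:admissible}

\subsection{Graphs, faces and lengths}

A {\it graph} $\Gamma$ in a closed surface $S$ is a finite embedded $1$-complex made of white and black vertices, edges and stubs. A stub is an arc with one end at a white vertex and the other end free. The valence of a vertex counts the ends of edges and the stubs at it. We always require that there is a white vertex, that every edge has a white end, that no vertex has valence $0$, and that no white vertex has valence $2$. An edge with two white ends, possibly equal, is a {\it connection}.

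In a {\it directed graph}, edges and stubs are oriented so that incoming and outgoing ones alternate around each white vertex. Two graphs are {\it homeomorphic} if an orientation-preserving homeomorphism of the surfaces takes one to the other and respects all these data.

A {\it face} is a component of $S\setminus\Gamma$. It has a genus $h$ and boundary walks $\beta_1,\dots,\beta_b$. A passage of a walk through a vertex is a {\it corner}. Each edge has two {\it banks}, and each bank occurs exactly once among the boundary walks of all faces. Let $s_j$ be the number of stubs on $\beta_j$. If $s_j\geq1$, the stubs cut $\beta_j$ into $s_j$ {\it arcs}, each a possibly empty sequence of banks.

\begin{defn}\label{def:faces}
A face is \emph{standard} if it is of one of the following types.
\begin{itemize}
\item A \emph{center}, \emph{elliptic} or \emph{parallel} face is a disk without stubs and with exactly $0$, $1$ or $2$ black corners, respectively.
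\item An \emph{annular} face is an annulus without stubs or black corners.
\item A \emph{dense} face has no black corners, has $s_j\ge1$ for all $j$, and satisfies
\[
\sum_{j=1}^b(s_j-2)=4h-4,\qquad \sigma\ne\{1,3\},\qquad\sigma\neq\{3,5\},
\]
where $\sigma$ is the multiset of the $s_j\neq2$.
\end{itemize}
A dense face is \emph{rigid} if $\sigma=\emptyset$ or $\sigma=\{6\}$.
\end{defn}

The two {\it sides} of an annular face are its boundary walks. Those of a parallel face are the two paths between its black corners. These two corners may be at the same vertex, as they are for $\dot z=i/(z^2-1)$. In a directed graph, the alternation at white vertices makes each side a directed path. The same holds for each arc together with the stubs at its ends.

\begin{defn}\label{def:directed}
A directed graph is \emph{admissible} if:
\begin{enumerate}[label=(\alph*)]
\item every face is standard;
\item every annular or parallel face lies to the left of one of its sides and to the right of the other;
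\item for every union $\U$ of annular and dense faces, if there are edges with exactly one bank in $\U$, then $\U$ lies to the left of one of them and to the right of another.
\end{enumerate}
\end{defn}

A {\it signing} of an undirected graph with standard faces gives opposite signs to the two sides of each annular face, and alternating signs to the arcs along each boundary walk of each rigid face. These faces are called {\it signed}, and their banks inherit the signs. For a directed graph satisfying (a) and (b) we use instead the {\it canonical signing}: all annular and all dense faces are signed, and a side or arc is positive when the face lies to its left. These signs alternate at each stub, so in a directed graph all $s_j$ are even.

A {\it circuit} is a closed path in $S$, not necessarily simple, that meets $\Gamma$ only by crossing connections finitely many times, and that always enters and leaves a signed face through banks of opposite signs.

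\begin{defn}\label{def:undirected}
An undirected graph is \emph{admissible} if every face is standard and, for some signing, every connection is crossed by a circuit.
\end{defn}

Positive lengths $\ell(e)$ on the connections are {\it balanced} for a signing if every signed face $F$ satisfies
\begin{equation}\label{eq:balance}
\sum_{\text{positive banks of }F}\ell\;=\sum_{\text{negative banks of }F}\ell .
\end{equation}

\begin{pro}\label{pro:lengths}
Let $\Gamma$ have standard faces and, if it is directed, satisfy condition (b) of Definition \ref{def:directed}.
\begin{enumerate}[label=(\roman*)]
\item A signing has balanced lengths if and only if every connection is crossed by a circuit.
\item The canonical signing of a directed graph has balanced lengths if and only if condition (c) of Definition \ref{def:directed} holds.
\item If $S$ is a sphere, balanced lengths always exist.
\end{enumerate}
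\end{pro}

The proof is in the Appendix.

\begin{rem}
Both global conditions are needed already on the torus. Take a directed figure eight with loops $e_1,e_2$ and boundary walks $e_1$, $e_2$ and $e_1e_2$. Join the walks $e_1$ and $e_1e_2$ by an annulus, and cap $e_2$ by a disk. Conditions (a) and (b) hold, but \eqref{eq:balance} forces $\ell(e_2)=0$.

For an undirected example without annuli, take one white vertex on the torus, a loop $e$ bounding a disk, and two stubs outside the disk. The outer face is rigid, and \eqref{eq:balance} forces $\ell(e)=0$.
\end{rem}

\subsection{Dense zones}

Let $Z$ be a compact flat surface with horizontal boundary, possibly empty, and with finitely many marked interior points that include all interior cone points. The boundary circles and the marked points are the {\it holes} of $Z$, and $Z^\circ$ is their complement. A horizontal ray going from a hole into $Z^\circ$ is a {\it prong}. We call $Z$ a {\it dense piece} if
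\begin{itemize}
\item it has a hole, and every hole has a prong;
\item every half-trajectory in $Z^\circ$ ends at a hole or is dense in $Z$;
\item no trajectory in $Z^\circ$ has both ends at holes.
\end{itemize}

Consecutive prongs of a hole are joined along the hole by a segment $a$ of length $|a|\ge0$, again called an {\it arc}. Seen from $Z$, an arc and the prongs at its ends form a straight line. We call $Z$ {\it orientable} if its trajectories can be coherently oriented. In that case we fix an orientation, and put $\varepsilon(a)=1$ or $-1$ according as $Z$ lies to the left or to the right of this line. These signs alternate around each hole.

The next lemma will be used both to close the holes of a dense zone and to open holes in a closed surface.

\begin{lem}\label{lem:dense}
Let $Z$ be a dense piece.
\begin{enumerate}[label=(\alph*)]
\item If $Z$ is orientable, then $\sum_a\varepsilon(a)|a|=0$.
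\item Let $x_a\ge0$ be given for each arc, subject to $\sum_a\varepsilon(a)x_a=0$ if $Z$ is orientable and to no condition otherwise. There is a dense piece $Z'$ with the same genus and the same holes and cyclically ordered arcs, in which $a$ has length $x_a$. It is orientable if and only if $Z$ is, with the same signs. A hole of $Z'$ is a point exactly when all its arcs have length $0$.
\end{enumerate}
\end{lem}

\begin{proof}
{\it Step 1: a closed transversal.} Let $J\subset Z^\circ$ be a short vertical segment. A dense half-trajectory crosses $J$ infinitely often. Hence it crosses in the same direction at a point $p$ and at a later point $p'\ne p$. Rectifying coordinates continued from $p$ to $p'$ along it change by a translation. Tilt this segment of trajectory slightly about $p$: upwards if $p'$ is below $p$ on $J$, and downwards otherwise. Close it up along $J$. This gives a closed curve $C\subset Z^\circ$, possibly not simple, along which $\operatorname{Im}\zeta$ is locally strictly monotone. Every dense half-trajectory crosses $C$.

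{\it Step 2: rectangles.} Let $K$ be the union of the initial segments of the prongs up to their first crossing with $C$. Choose a compact segment of a trajectory that ends at no hole, whose interior contains two crossings with $C$ and a point $y\notin C$ between them. Thicken it to a thin embedded rectangle, and let $I$ be its vertical cross-section through $y$. If the rectangle is thin enough, $I$ misses $C\cup K$, and every horizontal ray from $I$ crosses $C$ before returning to $I$. By avoiding countably many choices, we may assume that the endpoints $y_1,y_2$ of $I$ lie on distinct trajectories that end at no hole.

Follow each prong, and each of the four horizontal rays from $y_1,y_2$, until it first reaches $I$. Call these segments {\it seams}. They have disjoint interiors, and each crosses $C$. Their ends cut the two sides of $I$ into open intervals. A ray leaving $I$ from such an interval returns to the interior of $I$ without meeting a hole, since otherwise its reverse would be a seam. Hence $I$ and the seams cut $Z$ into finitely many rectangles with vertical sides on $I$.

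A horizontal side of a rectangle consists either of an arc with a seam at each end, or of one or both seams issuing from some $y_i$. Each arc $a$ lies in exactly one horizontal side, denoted by $A_a$. Each of the two banks of a seam also lies in exactly one horizontal side.

{\it Step 3: the equations.} Give each arc $a$ the length $x_a$ and each seam $\gamma$ an unknown length $t_\gamma$. Let $L(A)$ be the resulting length of a horizontal side $A$. We must solve
\begin{equation}\label{eq:rect}
L(A)=L(A')\quad\text{whenever $A,A'$ are opposite sides of a rectangle.}
\end{equation}
A linear combination of these equations has the form $\sum_A c(A)L(A)=0$, where $c$ takes opposite values on opposite sides. The unknowns cancel exactly when $c$ also takes opposite values on the two banks of each seam. Since $Z^\circ\setminus I$ is connected, $|c|$ is then constant.

If such a $c$ is nonzero, orient the trajectories of each rectangle so that it lies to the left of the side where $c>0$. These orientations agree across the seams. They extend across $I$, because $I$ has a Euclidean neighborhood in which its complement is connected. Thus $Z$ is orientable. Conversely, an orientation gives such a function with $c(A_a)=\varepsilon(a)$, and every other one is a multiple of it.

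By linear algebra, \eqref{eq:rect} always has a real solution if $Z$ is not orientable. If $Z$ is orientable, it has one exactly when $\sum_a\varepsilon(a)x_a=0$. The actual lengths in $Z$ solve the system with $x_a=|a|$, which proves (a).

{\it Step 4: positivity.} Let $t^0_\gamma\ge1$ be the number of times $C$ crosses $\gamma$. The curve $C$ misses $I$ and the holes, so each of its passages through a rectangle joins opposite horizontal sides. Therefore $t^0$ solves \eqref{eq:rect} with all $x_a=0$. Adding a large multiple of $t^0$ to a real solution gives a positive solution.

Take rectangles with these widths and the old heights, and glue them along the seams and vertical sides as before. The result $Z'$ has angle $2\pi$ at all points of $I$, and its arcs have lengths $x_a$. Collapsing the arcs of $Z$ and of $Z'$ gives the same cell complex, so the genus and the holes are the same. Corresponding trajectories pass through the same rectangles at the same heights. Hence $Z'$ is a dense piece. By Step 3, orientability and signs depend only on the gluing pattern.
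\end{proof}

\subsection{Separatrix graphs are admissible}

\begin{lem}\label{lem:necessary}
The faces of $\Gamma_\varphi$ are standard, and the flat lengths of its connections are balanced for some signing. For a vector field, condition (b) of Definition \ref{def:directed} holds and the lengths are balanced for the canonical signing.
\end{lem}

\begin{proof}
Zones of the first four types give faces with the same names. The two sides of a cylinder have equal length. For a vector field, a strip or cylinder lies to the left of its lower side and to the right of its upper side.

Let $Z$ be the completion of a dense zone in its path metric. Its holes correspond to the boundary walks of the face, and its prongs to the stubs. Every hole has a prong: this is clear for a point, and a boundary circle without prongs would have closed trajectories next to it. All connections lie in $\Gamma^0_\varphi$, so $Z$ is a dense piece.

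Apply Lemma \ref{lem:dense}(b) with all $x_a=0$. We obtain a closed flat surface $Z'$ of genus $h$ whose marked points have angles $s_j\pi$. By Proposition \ref{pro:MS}, the face is dense in the sense of Definition \ref{def:faces}. If it is rigid, then $Z'$ is orientable, and hence so is $Z$. For a vector field, $Z$ is oriented by the flow. In both cases Lemma \ref{lem:dense}(a) gives \eqref{eq:balance} with the signs $\varepsilon(a)$.
\end{proof}

\section{Characterization of an admissible graph as a separatrix graph}\label{sec:realization}

In this section we prove the following metric version of Theorems A and B.

\begin{pro}\label{pro:metric}
A graph with positive lengths $\ell$ on its connections is realized, with these lengths, by a meromorphic quadratic differential if and only if its faces are standard and $\ell$ is balanced for some signing. A directed graph with lengths $\ell$ is realized by a meromorphic vector field if and only if it satisfies (a) and (b) of Definition \ref{def:directed} and $\ell$ is balanced for the canonical signing.
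\end{pro}

Necessity is Lemma \ref{lem:necessary}. For sufficiency, fix $\Gamma\subset S$, a signing and balanced lengths. We extend the gluing method of \cite{BD,DG}, in three steps.
\begin{enumerate}
\item Build a rectified zone for each face (\S\ref{sub:zones}).
\item Glue the zones into a surface $\M$ homeomorphic to $S$ (\S\ref{sub:glue}).
\item Extend the complex structure and the differential to all of $\M$ (\S\ref{sub:atlas}).
\end{enumerate}

\subsection{The rectified zones}\label{sub:zones}

Edges with a black end receive infinite length. For a center face take a half-infinite cylinder, and for an annular face a finite cylinder; the latter exists by \eqref{eq:balance}. For an elliptic face take a half-plane, and for a parallel face a strip. Divide their boundaries into segments and rays according to the boundary walks and the lengths. The heights and shears of strips and finite cylinders are arbitrary. In the directed case, condition (b) allows us to make every boundary edge point in the direction of $d/d\zeta$.

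Let $F$ be a dense face. Proposition \ref{pro:MS} gives a closed flat surface $Y$ of genus $h$ with marked points of angles $s_1\pi,\dots,s_b\pi$. If $F$ is signed, all $s_j$ are even, and we take $Y$ with orientable trajectories. Otherwise $\sigma$ is none of the four exceptions, and we take $Y$ with non-orientable trajectories.

Only countably many directions contain a segment joining two marked points, possibly equal. Rotate $Y$ so that the horizontal direction is not among them. Then $Y$ is a dense piece. This follows from Proposition \ref{pro:zones} if $Y$ has a cone point; otherwise $Y$ is a torus with an irrational linear foliation.

Match the arcs at the $j$th marked point with the arcs of $\beta_j$, respecting cyclic order. If $F$ is signed we can also respect the signs, since they alternate in both sequences. Let $x_a$ be the sum of the lengths of the banks in $a$. For a signed face, \eqref{eq:balance} says that $\sum_a\varepsilon(a)x_a=0$. Lemma \ref{lem:dense}(b) now gives a dense piece with arc lengths $x_a$. This is the rectified zone of $F$. We divide its arcs into segments corresponding to the banks.

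\subsection{The surface $\M$}\label{sub:glue}

For each edge, glue the two corresponding segments or rays by the isometry that matches their ends. The zones then surround each white vertex in the order prescribed by $\Gamma$. Call the resulting surface $\M^*$. Its ends correspond to the black vertices and to the center faces. Adding one point for each end gives a closed surface $\M$, which contains a copy of $\Gamma$ whose stubs are initial segments of the prongs.

Cut $S$ and $\M$ open along these graphs. Corresponding pieces are compact oriented surfaces of equal genus, and the identification of the graphs gives an orientation-preserving homeomorphism between their boundaries. It extends over each piece. Hence there is a homeomorphism $S\to\M$ taking $\Gamma$ to its copy.

\subsection{An atlas and a differential on $\M$}\label{sub:atlas}

The gluing maps have the form $\zeta\mapsto\pm\zeta+c$. So $\M^*$ without its white vertices is a Riemann surface carrying the differential $\varphi=d\zeta^2$. Each white corner has angle $\pi$. At a white vertex of valence $v$ we use the chart $\zeta^{2/v}$, in which $\varphi$ has order $v-2\neq0$.

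Consider the end of a center zone, or the end at a black vertex all of whose corners lie in parallel faces. It is an end of a cylinder $\C/\tau\mathbb Z$, where $\tau$ is real in the first case and not real in the second. In the chart $z=\exp(\pm2\pi i\zeta/\tau)$ we have
\[
\varphi=-\Big(\frac{\tau}{2\pi}\Big)^2\frac{dz^2}{z^2}.
\]
This is a double pole, and it is a center only in the first case.

Now consider a black vertex with $r\ge1$ corners in elliptic faces. Outside a compact set, its end consists of $r$ half-planes separated by horizontal half-strips of heights $\ge0$. Compare it with the cone of angle $r\pi$ made of the same half-planes. Enlarge each separating half-strip by a band of height $1$ from the half-plane on either side. Map it affinely onto the corresponding band of height $2$ in the cone, so as to agree on its two edges with the identity of the half-planes. Using the identity elsewhere, we obtain a bi-Lipschitz, hence quasiconformal, map between the two ends.

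The end of the cone is a punctured disk with coordinate $w$, where $\zeta=w^{-r/2}$. So our end is also conformally a punctured disk, with some coordinate $z$, which we take as a chart. Quasiconformal maps extend over a puncture and are H\"older continuous, so $|z|\le \mathrm{const}\,|w|^\alpha$ for some $\alpha>0$. Consequently the part $|z|\ge\delta$ of the end has flat area $O(\delta^{-r/\alpha})$. Write $\varphi=q(z)\,dz^2$, so that flat area is the integral of $|q|$. The mean value inequality on the disk of center $z$ and radius $|z|/2$ gives
\[
|q(z)|=O\big(|z|^{-2-r/\alpha}\big).
\]
Thus $\varphi$ is meromorphic at the black vertex. Since the area is infinite, it has a pole of order at least $2$ there. By Proposition \ref{pro:zones} the order is $r+2$.

\subsection{Proof of Theorems A and B}

The finite critical points of $\varphi$ are exactly the white vertices. The rays issuing from them are the edges of $\Gamma$ and the prongs of the dense pieces, and the latter are recurrent. Hence $\Gamma_\varphi$ is the copy of $\Gamma$ in $\M$, and its connections have lengths $\ell$.

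In the directed case all rectified zones are oriented, and their orientations agree along the edges. So $d/d\zeta$ is a single-valued vector field $\xi=R\,(d/dz)$. It is meromorphic because $\varphi=dz^2/R^2$ is, and it induces the given directions on $\Gamma$. This proves Proposition \ref{pro:metric}. Theorems A and B follow from it and from parts (ii) and (i) of Proposition \ref{pro:lengths}. \qed

\medskip
Part (iii) of Proposition \ref{pro:lengths} gives the following.

\begin{cor}\label{cor:sphere}
A graph in the sphere is homeomorphic to the separatrix graph of a rational quadratic differential if and only if its faces are standard. A directed graph in the sphere is homeomorphic to that of a rational vector field if and only if it satisfies (a) and (b) of Definition \ref{def:directed}.
\end{cor}

The second statement is the theorem of Dias and Garijo. It shows in addition that the index inequality and the counts of regions in \cite[Definition 1]{DG} follow from the other conditions.

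\section{Realization on a prescribed Riemann surface}\label{sec:prescribed}

\subsection{Proof of Theorem C}

By Theorem B, $\Gamma$ is realized by a differential $\varphi_0$ with simple zeros and with simple poles at $P=\{u_1,\dots,u_n\}$. In particular $N=6g-6+2n>0$. Let $\Q$ be the bundle of nonzero integrable holomorphic quadratic differentials over the Teichm\"uller space of $S\setminus P$. A homeomorphism $S\to X$ with $u_i\mapsto z_i$ makes $X$ a point of that space, with fiber $\Q(X)$.

Let $\MF$ be the $N$-dimensional manifold of nonzero measured foliation classes on $S\setminus P$, and $\PMF$ its projectivization. The horizontal and vertical foliations define continuous maps $\hor,\ver:\Q\to\MF$, equivariant under the mapping class group. We use four known facts.
\begin{enumerate}[label=(F\arabic*)]
\item The map $\hor:\Q(X)\to\MF$ is a homeomorphism \cite{HM,Ga}.
\item The map $(\hor,\ver)$ is injective on $\Q$ \cite[Theorem 3.1]{GM}. The foliations $\hor(\varphi)$ and $\ver(\varphi)$ are never proportional, since their intersection number is the area of $\varphi$.
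\item Near $\varphi_0$, periods are local coordinates on $\Q$, with values in $\C^N$. The edge vectors of a geodesic triangulation with vertices at the critical points are linear combinations of these coordinates with real coefficients \cite{Ve}.
\item The attracting fixed points of pseudo-Anosov classes are dense in $\PMF$. If $f$ is pseudo-Anosov, with attracting and repelling fixed points $\mu_+$ and $\mu_-$, then $f^k\to\mu_+$ uniformly on compact subsets of $\PMF\setminus\{\mu_-\}$ \cite{MP,Iv}.
\end{enumerate}

Put $\lambda=\hor(\varphi_0)$. Changing only the real parts of the periods of $\varphi_0$ gives a small open ball $W\subset\Q$ of real dimension $N$. Every $\varphi\in W$ is obtained from $\varphi_0$ by a homeomorphism of the form $(x,y)\mapsto(ax+by,y)$ on each triangle. This homeomorphism takes trajectories to trajectories and preserves their transverse measure. So $\varphi$ has graph $\Gamma$ and $\hor(\varphi)=\lambda$.

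By (F2), $\ver$ is injective on $W$. By invariance of domain, $\ver(W)$ is open in $\MF$. Its projectivization $U$ is therefore open, and $[\lambda]\notin U$ by (F2). Choose a pseudo-Anosov class $f$ with $\mu_+\in U$. After taking a power, $f$ fixes each point of $P$.

By (F1), there is $\psi_k\in\Q(X)$ with $\hor(\psi_k)=f^{-k}\lambda$. Since $[\lambda]\ne\mu_+$, we have $[\hor(\psi_k)]\to\mu_-$. By (F1) again, positive multiples of $\psi_k$ converge to some $\psi\in\Q(X)$ with $[\hor(\psi)]=\mu_-$. Thus $[\ver(\psi_k)]$ converges to $[\ver(\psi)]$, which differs from $\mu_-$ by (F2). Now (F4) gives
\[
\hor(f^k\psi_k)=\lambda,\qquad [\ver(f^k\psi_k)]=f^k[\ver(\psi_k)]\longrightarrow\mu_+\in U .
\]
For large $k$ we therefore have $\ver(f^k\psi_k)=c\,\ver(\varphi)$ with $\varphi\in W$ and $c>0$. By (F2), $f^k\psi_k$ is obtained from $\varphi$ by stretching horizontally by the factor $c$. So its graph is $\Gamma$. Finally, $f^k\psi_k$ and $\psi_k$ differ only by a change of marking that fixes each $u_i$. Hence $\psi_k$ is the required differential on $X$. \qed

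\begin{rem}\label{rem:sharp}
Theorem C does not extend to all admissible graphs. For $g\ge3$, a single white vertex with $4g-2$ stubs is admissible, directed or not. Differentials with a single zero and no poles depend on at most $2g-1<3g-3$ complex parameters up to scale \cite{Ve}, so a general Riemann surface carries none. Nor can center faces be allowed. By Strebel's uniqueness theorem \cite[\S23]{St}, a given pair $(X,z)$ of genus $2$ carries only one graph whose sole face is a center face around $z$, while there are several such trivalent graphs. Outside the hypotheses of Theorem C, we do not determine which compact surfaces carry a given graph.
\end{rem}

\subsection{Proof of Theorem D}

Here graphs are defined as in \S\ref{sec:admissible}, except that finiteness is only required on compact sets. The construction of \S\ref{sec:realization} is local. For any balanced lengths and any heights, it gives a Riemann surface $\M$ homeomorphic to the plane and a meromorphic vector field on $\M$ with graph $\Gamma$. By the Uniformization Theorem, $\M$ is $\C$ or a disk. We choose the parameters so as to exclude the disk.

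Suppose first that some point is surrounded by infinitely many annular faces. The proof of Proposition \ref{pro:lengths}(iii) still gives balanced lengths. Give each annular face modulus $1$. Infinitely many of these disjoint annuli surround a fixed closed disk, so $\M\cong\C$ by Gr\"otzsch's inequality.

Otherwise every annular face is outermost or lies inside an outermost one. Let $\Gamma_\infty$ be the part of $\Gamma$ surrounded by no annular face, and let $w_1,w_2,\dots$ be its white vertices. Lengths on $\Gamma_\infty$ can be chosen freely. Indeed, each outermost annulus surrounds a finite graph, which can be balanced and then rescaled to fit.

Let $V_n$ be the finite set consisting of $w_1,\dots,w_n$ and all white vertices inside the annular faces adjacent to them. Let $\theta_n$ be $\pi$ times the sum of the valences in $V_n$. Choose $1<T_1<T_2<\cdots$ with
\[
\log T_{n+1}\ge n\,\theta_n .
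\]
Give a connection between $w_i$ and $w_j$ the length $T_{\max(i,j)}$. Give a parallel or annular face adjacent to $\Gamma_\infty$ the height $T_m$, where $m$ is the largest index of a vertex $w_m$ on its boundary.

The flat metric on $\M^*$ is complete. To see this, note that all the lengths and heights just chosen exceed $1$, so closed balls of radius $1/4$ centered on $\Gamma_\infty\cap\M^*$ are compact. A divergent path of finite length would therefore eventually avoid $\Gamma_\infty$. It would then stay in finitely many closed rectified zones, which is impossible. By the Hopf--Rinow theorem, closed bounded sets are compact and shortest paths exist.

A straight ray from $w_m$ meets no white vertex before length $T_m$. A white vertex belonging to neither $\Gamma_\infty$ nor $V_n$ is separated from $V_n$ by an annulus of height at least $T_{n+1}$. So every white vertex outside $V_n$ is at distance at least $T=T_{n+1}$ from $V_n$. Let $\rho$ be the distance to $V_n$. It follows that each point with $\rho<T$ is joined to $V_n$ by a straight segment of length $\rho$.

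Define $\chi_n=1$ where $\rho\le1$, $\chi_n=1-\log \rho/\log T$ where $1\le \rho\le T$, and $\chi_n=0$ elsewhere. This Lipschitz function has compact support and equals $1$ on a fixed neighborhood of $w_1$. The total cone angle at $V_n$ is $\theta_n$, so polar coordinates give
\[
\int_{\M}|\nabla \chi_n|^2\le\theta_n\int_1^T\frac{t\,dt}{t^2\log^2T}=\frac{\theta_n}{\log T}\le\frac1n .
\]
The Dirichlet integral is conformally invariant, and in a disk a nonempty open set has positive capacity. Hence $\M\cong\C$. \qed

\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{pro:lengths}]
(i) The numbers of times a circuit crosses the connections form a nonnegative solution of \eqref{eq:balance}. Adding one circuit through each connection gives a positive solution.

Conversely, \eqref{eq:balance} is a homogeneous system with integer coefficients. If it has a positive solution, it has one in positive even integers $\ell(e)$. Mark $\ell(e)$ points on each connection $e$. In every face, pair the marks seen on its banks. In a signed face, pair positive with negative marks, which \eqref{eq:balance} allows. In the other faces pair them arbitrarily, their number being even. Join each pair by a path in the face. Every mark is reached once from each bank, so these paths form circuits, which together cross all connections.

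(ii) Add the equations \eqref{eq:balance} over the faces in $\U$. Edges with both banks in $\U$ cancel. Among the edges with one bank in $\U$, those with $\U$ on the left therefore have the same total length as those with $\U$ on the right. This gives (c).

Conversely, form an auxiliary directed graph with one node for each signed face and a single node $*$ for all the other faces. Each connection gives an arrow from the node on its right to the node on its left. Suppose that an arrow $u\to v$ lies on no directed cycle. The set of nodes reachable from $v$ then has an incoming arrow and no outgoing arrow. This set or its complement omits $*$ and contradicts (c). So every arrow lies on a directed cycle. Choose one cycle through each arrow, and let $\ell(e)$ be the number of chosen cycles using $e$. At each node the incoming and outgoing totals agree, which is \eqref{eq:balance}.

(iii) In a signed dense face all $s_j\ge2$, so its genus is positive. On the sphere, therefore, only annular faces are signed. Each of them separates the sphere. Hence the components of $\Gamma$, joined by the annular faces, form a forest. Give all connections length $1$ and choose a root in each tree. Moving away from the root, multiply the lengths in each component by the positive factor that balances the annulus leading to it.
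\end{proof}

\end{document}
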